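# Incremental polynomial time enumeration of the minimal blockers of perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blocker of a graph is a set of edges that meets every perfect matching. Boros, Elbassioni and Gurvich (2006) showed that the inclusion-wise minimal blockers of a bipartite graph can be listed with polynomial delay. For arbitrary graphs, to our knowledge, no output-polynomial algorithm was known.

We give such an algorithm. It produces its first $i$ minimal blockers in time $O(n^3m^2i^2)$. The method adapts the traversal with which Bergé, Limouzy and Schivre recently enumerated potential maximal cliques. A traversal first lists, with polynomial delay, the factor-critical pieces that minimal blockers leave behind. A second exploration, seeded by the first, then assembles these pieces.

## 1 Introduction

Tutte's theorem explains why a graph has no perfect matching. We ask for all the minimal ways in which a graph can lose its perfect matchings. This is the analogue, for matchings, of listing the minimal cuts of a network.

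### 1.1 Motivations

Let $G=(V,E)$ have $n$ vertices and $m$ edges. A set $X\subseteq E$ is a *blocker* if $(V,E\setminus X)$ has no perfect matching. It is *minimal* if no proper subset is a blocker. In the study of interconnection networks, blockers are called matching preclusion sets [5]. There can be exponentially many minimal ones: for even $n$, every cut of $K_n$ with two odd sides is one.

Boros, Elbassioni and Gurvich [3] characterized the minimal blockers of bipartite graphs and listed them with polynomial delay. They also treated $d$-factors of bipartite graphs and perfect 2-matchings of general graphs. This is the closest earlier work. Perfect matchings of general graphs have, to our knowledge, remained open since.

Odd cycles bring two difficulties. First, a blocker may separate large factor-critical pieces, whereas in a bipartite graph these pieces are single vertices. Second, a blocker need not have two sides. In $K_4$, a triangle is a minimal blocker, and it separates three vertices from one another.

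### 1.2 Enumeration algorithms

An algorithm is *output-polynomial* if its total time is polynomial in the sizes of the input and the output. It runs in *incremental polynomial time* if the time needed for $i$ solutions is polynomial in the input size and $i$. It has *polynomial delay* if the time between consecutive outputs is polynomial in the input size.

The usual general tools do not apply directly.

- Hypergraph dualization [9] takes the list of perfect matchings as input. A disjoint union of $t$ four-cycles has $2^t$ perfect matchings but only $4t$ minimal blockers.
- The input-restricted method [6] would reduce the problem to graphs in which one edge lies in every perfect matching. This case is no easier, since adding a disjoint edge puts any graph in that form.
- Backtracking on edges leads to an NP-complete extension problem (Section 5).

Our starting point is the algorithm of Bergé, Limouzy and Schivre [1] for potential maximal cliques, which is related to the earlier traversals of [2, 7]. It searches a graph of solutions from seeds that are easy to obtain. A move guesses a few vertices, modifies the current set, and keeps only the part around a guessed vertex. To prove that every target is reached, they isolate a suitably minimal obstacle, called a shutter, and use a monotone potential.

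### 1.3 Contributions and consequences

**Theorem 1.** *The minimal blockers of any graph can be enumerated without repetition in incremental polynomial time. For each $i\ge1$, within time $O(n^3m^2i^2)$ the algorithm has either produced $i$ of them or terminated.*

**Corollary 1.** *Given a graph and a list of its minimal blockers, one can decide in polynomial time whether the list is complete, and find a missing one if it is not.*

Indeed, it suffices to run the algorithm until it stops or outputs something outside the list.

Deleting a minimal blocker leaves a graph whose Gallai–Edmonds decomposition has several factor-critical components. We call them *cores*, and write $\mathcal K_G$ for the family of the cores of all minimal blockers. We carry the traversal of [1] over to these sets, with the Gallai–Edmonds decomposition in the role of close separators.

**Theorem 2.** *The family $\mathcal K_G$ can be enumerated with delay $O(n^2m^2)$.*

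Theorem 2 provides the seeds of a second exploration, which combines objects two at a time. Combining pairs is familiar from potential maximal cliques [4] and matroid hyperplanes [13]. The work lies in finding an order of assembly that never destroys what has already been built. For this we use *pockets*, our counterpart of shutters. The resulting order resembles the low-high orders of Georgiadis and Tarjan [11], and we prove directly what we need.

Finally, a routine reduction explains why we avoid backtracking.

**Theorem 3.** *Given a graph and disjoint edge sets $Y,Z$, deciding whether some minimal blocker contains $Y$ and avoids $Z$ is NP-complete, even if $|Y|=2$.*

### 1.4 Perspectives

Our total time is quadratic in the number of minimal blockers, and all of them are stored. We do not obtain polynomial delay or polynomial space for the blockers themselves. We also leave open the extension to $f$-factors, and to edge sets that lower the matching number below an arbitrary threshold.

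## 2 Preliminaries

### 2.1 General graph notations

Graphs are finite and simple. We identify a spanning subgraph of $G$ with its edge set. For $S\subseteq V$, we write $G[S]$ for the subgraph induced by $S$, or for its edge set. The set $\delta(S)$ consists of the edges of $G$ with at least one end in $S$, and $E(S,S')$ of those between disjoint sets $S$ and $S'$. We abbreviate $S\setminus\{x\}$ to $S-x$, and "perfect matching" to *PM*.

The *deficiency* $\operatorname{def}(J)$ of a graph $J$ is the number of vertices missed by a maximum matching. It has the parity of $|V(J)|$. For every vertex set $S$,

$$\operatorname{def}(J)\ \ge\ \operatorname{def}(J-S)-|S|. \tag{1}$$

A graph $J$ is *factor-critical* if $J-x$ has a PM for every vertex $x$. Such a graph is connected and has odd order.

### 2.2 The Gallai–Edmonds decomposition

Let $D(J)$ be the set of vertices missed by some maximum matching of $J$. Let $A(J)$ be the set of vertices outside $D(J)$ with a neighbor in $D(J)$, and let $C(J)$ be the remaining vertices. The *cores* of $J$ are the vertex sets of the components of $J[D(J)]$. They are components of $J-A(J)$.

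**Theorem 4** (Gallai–Edmonds, see [12]). *Every core of $J$ induces a factor-critical graph, and there are $|A(J)|+\operatorname{def}(J)$ cores. Every maximum matching*

- *covers all but one vertex of each core by edges inside that core,*
- *contains a PM of $J[C(J)]$, and*
- *matches the vertices of $A(J)$ into distinct cores.*

A maximum matching and this decomposition can be computed in time $O(nm)$ [10, 12]. We will use three immediate consequences.

**Observation 1.** *Let $N$ be a maximum matching of $J$ that misses a vertex $x$, and let $K$ be the core containing $x$.*

1. *$N$ contains a PM of $J[K-x]$. So no edge of $N$ leaves $K$, and $N$ misses no other vertex of $K$.*
2. *If $x\in S$, $J[S]$ is factor-critical and $N$ contains a PM of $J[S-x]$, then $S\subseteq K$.*
3. *Every neighbor of $x$ in $J$ belongs to $K$ or to $A(J)$.*

For item 2, rematching inside $S$ shows that $S\subseteq D(J)$, and $J[S]$ is connected.

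### 2.3 Solutions and their cores

If $G$ has no PM, its only minimal blocker is empty. From now on $G$ has a PM and $n\ge2$. A *solution* is a maximal spanning subgraph of $G$ without a PM. The solutions are exactly the complements of the minimal blockers, and $\mathcal K_G$ is the family of their cores.

A spanning subgraph $H$ without a PM is a solution if and only if

$$H-x-y \text{ has a PM for every } xy\in E\setminus H. \tag{2}$$

Hence a solution $H$ has deficiency 2, and it has $|A(H)|+2$ cores. By (2) and Observation 1, every edge of $E\setminus H$ joins two different cores. In particular, $H$ contains $\delta(A(H))$ and all edges of $G$ inside its cores.

## 3 Enumeration of cores

### 3.1 The solution defined by one set

**Definition 1** (Admissible set). A set $K\subseteq V$ is *admissible* if $G[K]$ is factor-critical and $\operatorname{def}(G-K)=1$. For such a set, let

$$H_K=E\setminus E\big(K,\,D(G-K)\big).$$

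Every member of $\mathcal K_G$ is admissible, by Observation 1(1).

**Lemma 1.** *If $K$ is admissible, then $H_K$ is a solution. Moreover, $K$ lies in a core $\widehat K$ of $H_K$, and $\widehat K\subseteq K\cup C(G-K)$.*

*Proof.* Let $A=A(G-K)$. In $H_K-A$, the $|A|+1$ cores of $G-K$ are odd components. The remaining vertices form the odd set $K\cup C(G-K)$. By (1), $H_K$ has no PM.

For all $x\in K$ and $y\in D(G-K)$, both $G[K-x]$ and $G-K-y$ have a PM. This proves (2). It also shows that $K$ and $D(G-K)$ lie in $D(H_K)$. As $G[K]$ is connected, $K$ lies in one core $\widehat K$. By Observation 1(1), this core avoids $D(G-K)$. It avoids $A$ too, since a vertex of $A$ in $\widehat K$ would bring its neighbors from $D(G-K)$ into $\widehat K$. ∎

### 3.2 A traversal of the cores

**Definition 2** (Core neighborhood). For $W\subseteq V$, let

$$\operatorname{Trim}(W)=\{\widehat K : K \text{ is a core of } G[W] \text{ and } K \text{ is admissible}\}.$$

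The *seeds* are the members of $\operatorname{Trim}(V-u)$ for $u\in V$. The *neighbors* of $K\in\mathcal K_G$ are the members of $\operatorname{Trim}(K-y-y')$, where $yy'$ ranges over the edges of $G[K]$.

By Lemma 1, all seeds and neighbors belong to $\mathcal K_G$. The procedure **Core-BFS** is a breadth-first search from the seeds along this neighborhood.

### 3.3 Every core is reached

Fix a solution $H^*$, one of its cores $K^*$, and a vertex $v\in K^*$. Let $M$ be a maximum matching of $H^*$ that misses $v$, and let $u$ be the other vertex it misses.

Call $W\subseteq V$ *compatible* if $K^*\subseteq W$, $u\notin W$, and $M$ contains a PM of $G[W-v]$. Both $K^*$ and $V-u$ are compatible. For compatible $W$, the graph $G-W$ has deficiency 1. Our potential is the set $D(G-W)$.

**Lemma 2.** *If $W$ is compatible, then $\operatorname{Trim}(W)$ contains a compatible set $K'$ with $D(G-W)\subseteq D(G-K')$.*

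*Proof.* The restriction of $M$ to $W$ is a maximum matching of $G[W]$ that misses $v$. Let $K$ be the core of $G[W]$ containing $v$. By Observation 1, $K$ is compatible, and therefore admissible.

Put $K'=\widehat K$. No edge of $M$ leaves $K$, so $M$ is a maximum matching of $H_K$. By Observation 1(1), $K'$ is compatible.

Let $x\in D(G-W)$. Add the edges of $M$ inside $W\setminus K$ to a PM of $G-W-x$. This gives a maximum matching $N$ of $G-K$ that misses $x$. The restriction of $M$ to $V\setminus K$ is also maximum. By Theorem 4, both matchings contain a PM of $C(G-K)$, so we may change $N$ to agree with $M$ on that set.

The set $K'\setminus K$ is a union of edges of $M$, and it lies in $C(G-K)$ by Lemma 1. Removing these edges from $N$ gives a PM of $G-K'-x$. ∎

**Lemma 3.** *Let $K\in\mathcal K_G$ be compatible and different from $K^*$. Then $G[K]$ has an edge $yy'$ such that $W=K-y-y'$ is compatible and $D(G-K)\subsetneq D(G-W)$.*

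*Proof.* Some edge $xx'$ of $G[K]$ is not in $H^*$. Otherwise $H^*[K]$ would be factor-critical, and Observation 1(2) would give $K\subseteq K^*$.

By (2), $H^*-x-x'$ has a PM $N$. Let $Q$ be the path of $M\triangle N$ that starts at $u$. It cannot end at $v$, since it would then augment $M$ in $H^*$. So it ends at $x$ or $x'$, inside $K$.

Let $y$ be the first vertex of $Q$ in $K$, and let $w$ be its predecessor. No edge of $M$ leaves $K$, so $wy\notin M$. Switching $M$ along $Q$ from $u$ to $w$ therefore gives a PM $N'$ of $H^*-K-w$.

Suppose that $y\in K^*$. Then $N'$, the edge $wy$, a PM of $G[K^*-y]$ and the edges of $M$ inside $K\setminus K^*$ form a PM of $H^*$, which is impossible. Hence $y\in K\setminus K^*$, and so is its partner $y'$ in $M$.

The set $W=K-y-y'$ is compatible. Adding $yy'$ to matchings of $G-K$ shows that $D(G-K)\subseteq D(G-W)$. Finally, $N'\cup\{wy\}$ shows that $y'\in D(G-W)$, so the inclusion is strict. ∎

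**Proof of Theorem 2.** Lemma 2 applied to $V-u$ gives a compatible seed. By Lemmas 3 and 2, every compatible core $K\neq K^*$ has a compatible neighbor $K'$ with $|D(G-K')|>|D(G-K)|$. So Core-BFS reaches $K^*$.

One set $\operatorname{Trim}(W)$ takes $O(n)$ Gallai–Edmonds computations. Hence the seeds, or the neighbors of one core, are computed in time $O(n^2m^2)$. We store visited sets in a binary trie and output a core when it leaves the queue. This gives the announced delay. ∎

## 4 Incremental algorithm for the enumeration of minimal blockers

### 4.1 Presentation of the algorithm

**Definition 3** (Two operations). For solutions $H,T$, a core $K\in\mathcal K_G$ and a vertex $a$, let

$$\operatorname{Isolate}(H,K,a)=\big(H\cup\delta(a)\big)\setminus E\big(K,\ V\setminus(K\cup A(H)\cup\{a\})\big),$$

$$\operatorname{Merge}(H,T,a)=(H\cap T)\cup\delta(A(H))\cup\delta(a).$$

To *record* a solution means the following: if it is new, store it, put it in a queue and output its complement. To *submit* a spanning subgraph means the following: if it has no PM, add edges greedily until it becomes a solution, and record that solution.

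> **Algorithm Blocker-Traversal**
>
> 1. Run Core-BFS to obtain $\mathcal K_G$. Record every solution $H_K$ computed on the way.
> 2. Record $H_K$ for every $K\in\mathcal K_G$.
> 3. While the queue is not empty, remove a solution $H$ from it and do the following.
>    - Submit $\operatorname{Isolate}(H,K,a)$ for all $K\in\mathcal K_G$ and $a\in V\setminus K$.
>    - Submit $\operatorname{Merge}(H,T,a)$ and $\operatorname{Merge}(T,H,a)$ for all $a\in V$ and all solutions $T$ removed so far, including $H$.

A solution is *found* if it is eventually recorded. If an operation on found solutions yields a graph without a PM, then some found solution contains that graph.

We now fix a target solution $H^*$ and prove that it is found. Nothing will be assumed about the greedy choices.

### 4.2 Branches of a solution

**Definition 4** (Branch). A *branch* of $H^*$ is a sequence $K_1,a_2,K_2,\dots,a_p,K_p$ of distinct cores $K_j$ of $H^*$ and distinct vertices $a_j\in A(H^*)$, in which each $a_j$ has a neighbor in $K_j$ and a neighbor in $K_1\cup\dots\cup K_{j-1}$. We identify the branch with its vertex set $U$, and put

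$$P(U)=G[V\setminus U]\ \cup\ \bigcup_{j=1}^p G[K_j]\ \cup\ \bigcup_{j=2}^p\delta(a_j).$$

The branch is *free* if every edge of $E\setminus H^*$ has an end $y\notin U$ such that $H^*-U-y$ has a PM.

Thus $P(U)$ agrees with the target along the branch and keeps every edge of $G$ outside it.

**Theorem 5.** *If $U$ is a free branch of $H^*$, then some found solution contains $P(U)$.*

*Proof.* Let $U_i$ be the initial branch ending with $K_i$. We first note that, for every $x\in K_1\cup\dots\cup K_i$, the set $U_i-x$ has a PM within $P(U_i)\cap H^*$. This follows by induction on $i$. If $x\in K_i$, match $a_i$ into an earlier core, and otherwise match it into $K_i$.

We show by induction that some found solution contains $P(U_i)$. For $i=1$, take $H_{K_1}$. Now let $i<p$, and let $H\supseteq P(U_i)$ be a found solution.

*Claim: $a_2,\dots,a_i\in A(H)$.*

Fix $2\le j\le i$ and a neighbor $x\in K_j$ of $a_j$. Let $y\notin U$ be any vertex such that $H^*-U-y$ has a PM. At least one exists, because $E\setminus H^*$ is nonempty and $U$ is free.

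Combine this PM with the PM of $U_i-x$ above and with PMs of the sets $K_\ell\cup\{a_\ell\}$ for $\ell>i$. We obtain a matching $N\subseteq P(U_i)\cap H^*$ that misses exactly $x$ and $y$. It is maximum in $H$. So $x$ lies in a core $L$ of $H$, and $y\notin L$.

This holds for every such $y$. Since $U$ is free, it follows that $G[L]\subseteq H^*$.

Suppose that $a_j\in L$. In $N$, replace the PM of $L-x$ by a PM of $L-a_j$. The result is a matching of $H^*$ that misses only $a_j$ and $y$, which contradicts $a_j\in A(H^*)$. So $a_j\notin L$, and Observation 1(3) proves the claim.

Put $K=K_{i+1}$, $a=a_{i+1}$ and $H_0=\operatorname{Isolate}(H,K,a)$. We have $P(U_{i+1})\subseteq P(U_i)\cup\delta(a)$. Every edge of $P(U_{i+1})$ that leaves $K$ ends in $\{a_2,\dots,a_{i+1}\}$, which by the claim lies in $A(H)\cup\{a\}$. Hence $P(U_{i+1})\subseteq H_0$.

It remains to show that $H_0$ has no PM. Let $B=A(H)\setminus(K\cup\{a\})$. The graph $H-A(H)$ has $|A(H)|+2$ odd components, so (1) gives $\operatorname{def}(H-B)\ge|B|+2$.

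The set $K\cup\{a\}$ lies outside $U_i$, so it has a PM in $H$. Therefore $J=H-B-K-a$ also has deficiency at least $|B|+2$. Now $H_0-B-a$ is the disjoint union of $J$ and the odd graph $G[K]$. Its deficiency is at least $|B|+3$, and (1) gives $\operatorname{def}(H_0)\ge2$. ∎

### 4.3 Pockets of a solution

Fix a maximum matching $M$ of $H^*$. It misses two vertices $u$ and $v$, whose cores $K_u$ and $K_v$ we call the *sources*. Every other core $L$ of $H^*$ has exactly one vertex $a(L)\in A(H^*)$ matched into it by $M$. Each vertex of $A(H^*)$ arises in this way once.

**Definition 5** (Core digraph). The nodes of the digraph $\Gamma$ are the cores of $H^*$. For distinct cores $L',L$, where $L$ is not a source, there is an arc $L'\to L$ if $a(L)$ has a neighbor in $L'$. A *linkage* is a pair of node-disjoint directed paths, possibly trivial, that start at $K_u$ and $K_v$.

**Lemma 4.** *Let $x$ and $y$ be distinct vertices of $D(H^*)$. Then $H^*-x-y$ has a PM if and only if some linkage ends at the cores of $x$ and $y$, in either order. Given such a linkage, the PM can be chosen to consist of*

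- *the edges of $M$ inside $C(H^*)$,*
- *edges inside cores, and*
- *one edge at each $a(L)$, which goes into the predecessor of $L$ if $L$ is on the linkage, and into $L$ otherwise.*

*Proof.* Given a linkage, the last rule sends exactly one vertex of $A(H^*)$ into each core other than the two end cores. Factor-criticality completes the matching.

Conversely, let $N$ be a PM of $H^*-x-y$. By Theorem 4, $x$ and $y$ lie in different cores, and $N$ matches $A(H^*)$ bijectively into the other cores. For each of these other cores $L'$, let $s(L')$ be the core $L$ such that $N$ matches $a(L)$ into $L'$. The map $s$ is injective, and no source is in its image. Iterating $s$ from the two sources gives disjoint paths of $\Gamma$. They can stop only at the cores of $x$ and $y$. ∎

We call the PM described in the lemma a *matching of the linkage*. The lemma also shows that every core is reachable from a source.

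For a set $\mathcal F$ of cores, let $V(\mathcal F)$ consist of their vertices and of the vertices $a(L)$ for the non-sources $L\in\mathcal F$.

**Definition 6** (Prefix). A set $\mathcal F$ of cores of $H^*$ is a *prefix* if

- $K_u\in\mathcal F$, and every core of $\mathcal F$ is reachable from $K_u$ by a path inside $\mathcal F$;
- $K_v\notin\mathcal F$, and every core outside $\mathcal F$ is reachable from $K_v$ by a path outside $\mathcal F$.

Sorting the cores of a prefix by their distance from $K_u$ inside $\mathcal F$ makes $V(\mathcal F)$ a branch. We write $P(\mathcal F)$ for $P(V(\mathcal F))$.

**Observation 2.** *Let $\mathcal F$ be a prefix. Let $x$ lie in a core of $\mathcal F$, and $y$ in a core outside $\mathcal F$. There is a linkage to these two cores with one path inside $\mathcal F$ and the other outside. Its matching has no edge leaving $V(\mathcal F)$, so it is a PM of $P(\mathcal F)-x-y$.*

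**Lemma 5.** *The set $\mathcal F_0$ of cores that are not reachable from $K_v$ is a prefix, and $V(\mathcal F_0)$ is a free branch.*

*Proof.* No arc enters $K_u$, so $K_u\in\mathcal F_0$. Every core of $\mathcal F_0$ is reachable from $K_u$. No arc enters $\mathcal F_0$, so such a path stays inside $\mathcal F_0$, and every path from $K_v$ stays outside. Hence $\mathcal F_0$ is a prefix.

By (2) and Lemma 4, every edge of $E\setminus H^*$ has an end $y$ in a core reachable from $K_v$. Apply Observation 2 to $u$ and $y$. The resulting matching restricts to a PM of $H^*-V(\mathcal F_0)-y$. ∎

The next lemma shows how to enlarge a prefix.

**Lemma 6** (Existence of pockets). *Let $\mathcal F$ be a prefix with at least one outgoing arc. There are a core $K\notin\mathcal F$ with an in-neighbor in $\mathcal F$, and a set $\mathcal U\ni K$ of cores disjoint from $\mathcal F$, called a pocket, such that*

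1. *$\mathcal F\cup\mathcal U$ is a prefix;*
2. *every arc entering $\mathcal U$ ends at $K$;*
3. *$U=V(\mathcal U)-a(K)$ is a free branch whose first core is $K$.*

*Proof.* For $K\notin\mathcal F$, let $\mathcal U(K)$ be the set of cores $L\notin\mathcal F$ such that every path from $K_v$ to $L$ in $\Gamma-\mathcal F$ contains $K$. Among the cores outside $\mathcal F$ with an in-neighbor in $\mathcal F$, choose $K$ with $\mathcal U=\mathcal U(K)$ as small as possible. No arc enters $K_v$, so $K\ne K_v$ and $K_v\notin\mathcal U$.

*Item 1.* Let $L\in\mathcal U$, and take a path from $K_v$ to $L$ in $\Gamma-\mathcal F$. It contains $K$. All later nodes are in $\mathcal U$, since otherwise $L$ could be reached while avoiding $K$. So $L$ is reachable from $K$ inside $\mathcal U$, and hence from $K_u$ inside $\mathcal F\cup\mathcal U$.

A core outside $\mathcal F\cup\mathcal U$ is reachable from $K_v$ by a path that avoids $\mathcal F$ and $K$. Such a path avoids all of $\mathcal U$.

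*Item 2.* Let $L\in\mathcal U$ with $L\ne K$. It has no in-neighbor outside $\mathcal F\cup\mathcal U$, since it could then be reached while avoiding $K$.

Next, $\mathcal U(L)\subseteq\mathcal U$ by definition. Also $K\notin\mathcal U(L)$, because a path from $K_v$ to $L$ in $\Gamma-\mathcal F$ meets $K$ before $L$. So $\mathcal U(L)$ is smaller than $\mathcal U$. By the choice of $K$, the core $L$ has no in-neighbor in $\mathcal F$ either.

*Item 3.* Sorting $\mathcal U$ by distance from $K$ inside $\mathcal U$ makes $U$ a branch. Consider an edge of $E\setminus H^*$. By (2) and Lemma 4, some linkage ends at the cores of its two ends. By item 2, at most one of the two paths meets $\mathcal U$. So the edge has an end $y$ in a core $L\notin\mathcal U$.

There is a linkage ending at $K$ and $L$:

- if $L\in\mathcal F$, join $K_u$ to $L$ inside $\mathcal F$, and $K_v$ to $K$ outside $\mathcal F$;
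- otherwise, join $K_u$ to $K$ inside $\mathcal F\cup\{K\}$, and $K_v$ to $L$ outside $\mathcal F\cup\mathcal U$.

By item 2, this linkage meets $\mathcal U$ only in its end $K$. So its matching, chosen to miss $y$ and a vertex of $K$, has no edge leaving $U$. It restricts to a PM of $H^*-U-y$. ∎

### 4.4 Adding a pocket to a prefix

**Theorem 6.** *Let $\mathcal F$, $K$, $\mathcal U$ and $U$ be as in Lemma 6. If some found solution contains $P(\mathcal F)$, then some found solution contains $P(\mathcal F\cup\mathcal U)$.*

*Proof.* Let $H\supseteq P(\mathcal F)$ be a found solution. By Theorem 5, there is a found solution $T\supseteq P(U)$. Put $a=a(K)$ and $H_0=\operatorname{Merge}(H,T,a)$.

**The graph $H_0$ contains $P(\mathcal F\cup\mathcal U)$.** The edges with both ends outside $V(\mathcal F\cup\mathcal U)$ are in $H\cap T$. So are the edges inside the cores of $\mathcal F\cup\mathcal U$. The edges at $a$ are in $H_0$ by definition. It remains to consider the edges at $b=a(L)$ for the other non-sources $L\in\mathcal F\cup\mathcal U$.

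*Case A: $L\in\mathcal U$ and $L\neq K$.* Then $\delta(b)\subseteq T$. By Lemma 6(2), $b$ has no neighbor in a core of $\mathcal F$. So each edge at $b$ either avoids $V(\mathcal F)$ or ends at a vertex $a(L')$ with $L'\in\mathcal F$. In both cases it is in $H$.

*Case B: $L\in\mathcal F$.* Then $\delta(b)\subseteq H$. If $b$ has no neighbor in a core of $\mathcal U$, the same reasoning gives $\delta(b)\subseteq T$.

Otherwise, let $y$ be such a neighbor, and let $x\in L$ be another neighbor of $b$. By Observation 2, $H-x-y$ has a PM. So $x$ and $y$ lie in different cores of $H$. Both are adjacent to $b$ in $H$, so $b\in A(H)$ by Observation 1(3). Hence $\delta(b)\subseteq H_0$.

**The graph $H_0$ has no PM.** Let $w$ be a neighbor of $a$ in a core of $\mathcal F$, and let $z$ be a neighbor of $a$ in $K$. Observation 2 gives a linkage whose matching $N$ misses $w$ and $z$ and lies in $H$.

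By Lemma 6(2), this linkage meets $\mathcal U$ only in its end $K$. So no edge of $N$ leaves $U$, and $N\subseteq P(U)\subseteq T$.

Let $Z$ be the core of $H$ containing $z$. The edge $az$ avoids $V(\mathcal F)$, so it is in $H$. Thus $a\in A(H)$ or $a\in Z$. In the first case $H_0\subseteq H$, and we are done.

Suppose that $a\in Z$. By Observation 1(1), $w\notin Z$, and $N$ restricts to a PM of $T-Z-w$. The edge $wa$ avoids $U$, so it is in $T$. Since $T$ has no PM, the graph $T[Z-a]$ has none. This graph has even order, so its deficiency is at least 2.

All edges of $H_0-A(H)-a$ lie in $H\cap T$. In this graph, no edge leaves $Z-a$, and no edge leaves any of the $|A(H)|+1$ other cores of $H$, which are odd. Its deficiency is therefore at least $|A(H)|+3$. By (1), $\operatorname{def}(H_0)\ge2$.

Hence some found solution contains $H_0$, and with it $P(\mathcal F\cup\mathcal U)$. ∎

### 4.5 Analysis of the algorithm

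**Proof of Theorem 1.** Every output is the complement of a solution, and none is repeated. We show that the target $H^*$ is found.

By Lemma 5 and Theorem 5, some found solution contains $P(\mathcal F_0)$. As long as the current prefix has an outgoing arc, Lemma 6 and Theorem 6 let us enlarge it. We end with a prefix $\mathcal F$ that has no outgoing arc, and a found solution $H\supseteq P(\mathcal F)$.

The graph $P(\mathcal F)$ contains every matching of every linkage. This is clear for the edges inside cores or inside $C(H^*)$. An edge at $a(L)$ is in $P(\mathcal F)$ by definition when $L\in\mathcal F$. When $L\notin\mathcal F$, the in-neighbors of $L$ are also outside $\mathcal F$, so the edge avoids $V(\mathcal F)$.

Now let $xy\in E\setminus H^*$. By (2) and Lemma 4, $P(\mathcal F)-x-y$ has a PM, so $xy\notin H$. Thus $H\subseteq H^*$, and $H=H^*$ by maximality.

For the running time, consider any moment at which at most $i$ solutions have been recorded. Every core discovered so far is a core of a recorded solution, so there are at most $ni$ of them. Steps 1 and 2 have therefore used time $O(n^3m^2i)$.

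Step 3 has removed at most $i$ solutions from the queue, and has submitted $O(n^2i)$ graphs for each. One submission needs $O(m)$ matching computations and one trie operation, which takes time $O(nm^2)$. The total is $O(n^3m^2i^2)$. ∎

## 5 Hardness result

**Proof of Theorem 3.** Membership in NP follows from (2). We reduce from the following NP-complete problem [8]: given a digraph with distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

**Construction.** Create two vertices $u,v$, and two vertices $x^-,x^+$ for each vertex $x$ of the digraph. The edges are

- $x^-x^+$ for each vertex $x$, which form the set $Z$;
- $x^+y^-$ for each arc $(x,y)$;
- $us_1^-$, $t_2^+v$ and $uv$;
- $t_1^+v$ and $us_2^-$, which form the set $Y$.

The matching $Z$ misses only $u$ and $v$. The $Z$-alternating paths starting at $u$ or $v$ follow directed paths, forwards or backwards respectively.

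**From paths to blockers.** Let $J$ consist of $Z$, the edges $us_1^-$ and $t_2^+v$, and the edges representing the two disjoint paths. The component of $u$ in $J$ is odd, so $J$ has no PM. Switching $Z$ along the first path gives a PM of $J-t_1^+-v$. Switching along the second gives a PM of $J-u-s_2^-$. So any solution containing $J$ contains $Z$ and omits $Y$.

**From blockers to paths.** Let $H$ be a solution that contains $Z$ and omits $Y$. Then $uv\notin H$. By (2), $H-t_1^+-v$ has a PM. Its symmetric difference with $Z$ contains an alternating path from $u$ to $t_1^+$. This represents a directed path from $s_1$ to $t_1$.

Likewise, $H$ represents a directed path from $s_2$ to $t_2$, and it contains both $us_1^-$ and $t_2^+v$. If the two directed paths met, $H$ would represent a directed path from $s_1$ to $t_2$. It would then have a PM. So the paths are disjoint. ∎
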